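\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newcommand{\bP}{\mathbb P}\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}\newcommand{\bA}{\mathbb A}
\newcommand{\bE}{\mathbb E}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\MM}{\mathcal M}\newcommand{\oM}{\overline{\mathfrak M}}
\newcommand{\cP}{\mathcal P}\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}\newcommand{\PP}{\bP^1\times\bP^1}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cl}{Cl}\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
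\newtheorem{exam}[theorem]{Example}
\renewcommand{\arraystretch}{1.35}

\title[Wall crossing for curves on a quadric]{Wall Crossing for Curves on a Quadric:\\ All Degrees, and All Coefficients in Genus Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\geq3$, we determine all K-moduli walls for $(d,d)$-curves on $\PP$ and all surfaces that occur. For $d=3$ this recovers the six walls of Ascher--DeVleming--Luo--Liu--Zhao, and for $d=5$ it gives $26$ walls. For $d=3$ we also continue the wall crossing through the KSBA range up to coefficient one. There are three further walls, each an explicit weighted blowup, and the moduli stacks remain smooth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth curve $C$ of bidegree $(d,d)$ on $\PP$ can be allowed to degenerate together with the surface. A coefficient $c$ attached to the curve then selects a compactification of the moduli space of pairs $(\PP,cC)$:
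\begin{itemize}
\item the K-moduli space for $0<c<\frac2d$;
\item the boundary polarized Calabi--Yau moduli space for $c=\frac2d$;
\item the KSBA moduli space for $\frac2d<c\leq1$.
\end{itemize}
For $c\neq\frac2d$ we write $\MM_d(c)$ for the stack and $\oM_d(c)$ for its moduli space. When $d=3$, the case of genus four curves, Ascher--DeVleming--Luo--Liu--Zhao \cite[Theorem 1.1]{ADLLZ} determined the first range: it has six walls and involves four surfaces. We extend this result in two directions, to every $d\geq3$ and, for $d=3$, to every $c\leq1$.

The first answer is phrased in terms of polygons. Let $P\subset\bR^2$ be the anticanonical polygon of a toric del Pezzo surface $X_P$, and let $b_P$ be its barycenter. Each vertex is $w/n$, where $w\in\bZ^2$ is primitive and $n$ is the Gorenstein index of the corresponding point. Put $\xi=\pm\det(w,\cdot)$, with the sign chosen so that $\xi(b_P)\leq0$. The \emph{mutation} of $P$ at $w/n$ is the image $P'$ of $P$ under
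\[
x\longmapsto x+\max\{0,-\xi(x)\}\,w .
\]
It has a vertex on the ray through $-w$. We call the mutation \emph{essential} if this vertex is a singular point of $X_{P'}$ and $w/n$ is a singular point of $X_P$.

Let $\cP$ be the set of polygons obtained from $[-1,1]^2$ by mutations, up to $\mathrm{GL}_2(\bZ)$. Let $\cP_\nu\subset\cP$ consist of those whose indices are all at most $\nu$. This set is finite, and one lists it by mutating the square without exceeding index $\nu$ (Proposition~\ref{prop:toric}). Finally, set
\[
\nu(d)=\begin{cases}d,&d\text{ odd},\\ d/2,&d\text{ even},\end{cases}
\qquad
\Lambda_d(P)=\tfrac d2P\cap\bigl(\bZ^2+\tfrac d2w\bigr),
\qquad
x_P(c)=\bigl(\tfrac d2-\tfrac1c\bigr)b_P .
\]
The finite set $\Lambda_d(P)$ does not depend on the vertex chosen.

\begin{theorem}\label{thm:main}
Let $d\geq3$.
\begin{enumerate}
\item A number $c\in(0,\frac2d)$ is a K-moduli wall if and only if one of the following holds for some $P\in\cP_{\nu(d)}$:
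\begin{itemize}
\item[(T)] $x_P(c)\in[p,q]$, where $p,q\in\Lambda_d(P)$ are points, possibly equal, on a line that misses the origin;
\item[(N)] $p\in[x_P(c),x_{P'}(c)]$, where $p\in\Lambda_d(P)$ and $P'$ is an essential mutation of $P$ with $\xi(b_P)\neq0$.
\end{itemize}
\item Let $X$ be a klt del Pezzo surface with a $\bQ$-Gorenstein smoothing to $\PP$. The following are equivalent:
\begin{enumerate}
\item[(a)] $X$ occurs in $\MM_d(c)$ for some $c<\frac2d$;
\item[(b)] every point of $X$ has Gorenstein index at most $\nu(d)$;
\item[(c)] $X$ is a partial smoothing of $X_P$ for some $P\in\cP_{\nu(d)}$.
\end{enumerate}
\item At a wall $c$, let $\phi_c^\pm\colon\oM_d(c\pm\epsilon)\to\oM_d(c)$ be the wall-crossing morphisms. Then $\phi_c^-$ contracts no divisor. The morphism $\phi_c^+$ contracts a divisor if and only if some component of the divisor of singular surfaces, in the stack of all surfaces $X$ as in \textup{(2)}, occurs at $c$ but not at $c-\epsilon$.
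\end{enumerate}
\end{theorem}

For $d=3$ and $d=4$ this gives the walls and surfaces of \cite{ADLLZ} and \cite{ADL21}, by an argument that needs no classification of singular curves. The next case is as follows.

\begin{cor}\label{cor:five}
For $(5,5)$-curves there are exactly $26$ K-moduli walls, listed in Table~\ref{tab:five}. A divisor is contracted exactly at $\frac1{10}$, $\frac{16}{49}$ and $\frac{44}{125}$. The surfaces that occur are the partial smoothings of $\bP(1,9,50)$.
\end{cor}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}\hline
condition & walls\\\hline
(T), $\bP(1,1,2)$ & $\frac1{10},\ \frac17,\ \frac16,\ \frac2{11},\ \frac5{26},\ \frac15,\ \frac4{19},\ \frac5{23},\ \frac14,\ \frac4{13},\ \frac13,\ \frac5{14}$\\\hline
(T), $\bP(1,2,9)$ & $\frac{16}{49},\ \frac{43}{130},\ \frac13,\ \frac{38}{113},\ \frac{11}{32},\ \frac{28}{79},\ \frac{17}{47},\ \frac7{19},\ \frac{23}{62}$\\\hline
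(T), $Y$ of Example~\ref{ex:five} & $\frac{212}{575},\ \frac{124}{325}$\\\hline
(T), $\bP(1,9,50)$ & $\frac{187}{490},\ \frac{89}{230}$\\\hline
(N) & $\frac{16}{49},\ \frac{44}{125},\ \frac{49}{130}$\\\hline
\end{tabular}
\smallskip
\caption{K-moduli walls for $(5,5)$-curves}\label{tab:five}
\end{table}

In the KSBA range, $\MM_d(c)$ denotes the normalization of the closure of the locus of smooth pairs in the KSBA stack \cite{Kol23}. Deopurkar--Han \cite{DH21} described $\MM_3(\frac23+\epsilon)$. Our second theorem covers the rest of the range.

\begin{theorem}\label{thm:ksba}
For $\frac23<c\leq1$, the stack $\MM_3(c)$ is smooth. It is constant on each of the intervals
\[
\left(\tfrac23,\tfrac7{10}\right],\qquad\left(\tfrac7{10},\tfrac34\right],\qquad\left(\tfrac34,\tfrac56\right],\qquad\left(\tfrac56,1\right].
\]
For $c=\frac7{10},\frac34,\frac56$, the morphism $\oM_3(c+\epsilon)\to\oM_3(c)$ is, on orbifold charts, the weighted blowup in Table~\ref{tab:ksba}. Near a pair with several of the singularities listed for $c$, it is the product of these blowups. Thus the complete list of walls for genus four curves is
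\[
\tfrac16,\quad\tfrac13,\quad\tfrac{16}{33},\quad\tfrac12,\quad\tfrac{11}{21},\quad\tfrac{17}{30},\quad\tfrac23,\quad\tfrac7{10},\quad\tfrac34,\quad\tfrac56 .
\]
The last space $\oM_3(1)$ maps birationally onto both $\overline M_4$ and the Baily--Borel compactification of Kond\=o's ball quotient.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}\hline
$c$ & singularity & codim. & weights & new surface component & its general curve\\\hline
$\frac7{10}$ & $A_4$ & 4 & $(2,3,4,5)$ & $\bP(1,2,5)$ & genus $2$ Weierstrass tail\\\hline
$\frac34$ & $A_3$ & 3 & $(2,3,4)$ & $\bP(1,1,2)$ & elliptic bridge\\\hline
$\frac34$ & $C_3$ & 3 & $(1,2,3)$ & sextic in $\bP(1,2,3,4)$ & elliptic tail\\\hline
$\frac56$ & $A_2$ & 2 & $(2,3)$ & $\bP(1,2,3)$ & elliptic tail\\\hline
\end{tabular}
\smallskip
\caption{KSBA walls in genus four. Here $A_k$ is a curve singularity at a smooth point of the surface, and $C_3$ is a cusp at an $A_1$-point.}\label{tab:ksba}
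\end{table}

We do not treat unequal bidegrees or the KSBA range for $d\geq4$, and we do not tabulate the exceptional loci of the K-moduli walls for general $d$.

\subsection{Prior and related work}
K-moduli wall crossing was established in \cite{ADL24}. For all $d$, \cite{ADL21} proves that the K-moduli stack is smooth, and identifies it with a GIT quotient for $c<\frac1{2d}$ and with a VGIT quotient for $c<\frac{4-\sqrt2}{2d}$. That paper also bounds Gorenstein indices by normalized volumes, the method of our Lemma~\ref{lem:index}. To our knowledge, complete lists of walls were known only for $d=3,4$.

Hacking--Prokhorov \cite{HP10} classified the relevant surfaces of Picard rank one, but rank two is also needed here. For related work on these surfaces and their toric degenerations see \cite{UZ25,Pen25,Zun26}. Mutations come from \cite{ACGK12} and the associated deformations from \cite{Ilt12}. Mutation classes of polygons with T-singularities were classified in \cite{KNP17}. What we need, and prove directly, are toric degenerations and mutations that do not raise the index. Our stability computation is a version for pairs of the complexity one method of \cite{IS17,HHS23}.

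The local replacements of $A_k$-singularities in Theorem~\ref{thm:ksba} go back to Hassett \cite{Has99,Has00}; see also \cite{Fed14}. The additional work is to show that all the singularities deform independently and that no further contraction is needed for $c<1$.

\subsection{Outline of the paper}
\S\ref{sec:prelim} contains background and the index bound. \S\ref{sec:toric} and \S\ref{sec:Gm} study degenerations with torus actions. \S\ref{sec:walls} proves Theorem~\ref{thm:main}, and \S\ref{sec:low} evaluates it for $d\leq5$. \S\ref{sec:ksba} proves Theorem~\ref{thm:ksba}.

\subsection{Conventions and notations}
We work over $\bC$, coefficients are rational, and $0<\epsilon\ll1$. Our subscript is the degree, so $\MM_3(c)$ is the stack $\MM^{\mathrm K}_4(c)$ of \cite{ADLLZ} for $c<\frac23$. \emph{Index} means local Gorenstein index, and \emph{area} means twice the Euclidean area. We put
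\[
\lambda=\tfrac1c-\tfrac d2,\qquad\text{so that}\qquad x_P:=x_P(c)=-\lambda b_P .
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{K-stability and K-moduli theory}
Let $X$ be a klt del Pezzo surface, let $D\sim_\bQ-\frac d2K_X$ be effective, and let $c<\frac2d$. Then $-K_X-cD\sim_\bQ-c\lambda K_X$. For a divisorial valuation $v$ put
\[
\beta_c(v)=A_X(v)-c\,v(D)-c\lambda\,S_X(v),
\]
where $A_X$ is the log discrepancy and $S_X$ is the expected vanishing order for $-K_X$. We use the following results.
\begin{enumerate}
\item[(K1)] The pair $(X,cD)$ is K-semistable if and only if $\beta_c\geq0$. If a torus acts on the pair, invariant valuations suffice \cite{Fuj19,Li17,Zhu21}. A K-unstable klt pair is destabilized by a special test configuration \cite{LX14}.
\item[(K2)] If $(X,cD)$ is K-semistable and $v$ is centered at a closed point, then $(K_X+cD)^2\leq\frac94A_{X,cD}(v)^2\vol(v)$ \cite[Proposition 4.6]{LL19}.
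\item[(K3)] A normal test configuration of a K-semistable pair with zero Futaki invariant has K-semistable central fiber. Every K-semistable pair degenerates in this way to a unique K-polystable pair \cite{LWX21}.
\item[(K4)] K-semistability is open, $\MM_d(c)$ is smooth, and $\oM_d(c)$ is normal and projective. There are open immersions $\MM_d(c\pm\epsilon)\subset\MM_d(c)$, which induce birational morphisms $\phi^\pm_c$. Both are equalities except at finitely many rational $c$, the \emph{walls} \cite[Theorem 1.2]{ADL24}, \cite[\S2]{ADL21}.
\end{enumerate}

\begin{lemma}\label{lem:interval}
If $(X,\frac2dD)$ is klt, then the $c\in[0,\frac2d)$ for which $(X,cD)$ is K-semistable form a nonempty interval $[c_0,\frac2d)$. The pair is K-stable for $c>c_0$.
\end{lemma}

\begin{proof}
The function $\beta_c=\frac{cd}2A_{X,\frac2dD}+(1-\frac{cd}2)(A_X-S_X)$ is affine in $c$. Moreover $A_{X,\frac2dD}/A_X$ is bounded below by a positive constant, and $S_X/A_X$ is bounded above.
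\end{proof}

\subsection{Degenerations of $\PP$}
A \emph{degeneration} will mean a klt del Pezzo surface $X$ with a $\bQ$-Gorenstein smoothing to $\PP$. It has T-singularities \cite{KSB88}. By \cite[Propositions 2.6 and 3.1]{HP10}, a del Pezzo surface with T-singularities has no local-to-global obstructions and satisfies $K^2+\rho+\sum_x\mu_x=10$, where $\mu_x$ is the Milnor number. Hence degenerations form a smooth connected component of the stack of klt del Pezzo surfaces, and
\begin{equation}\label{eq:noether}
\rho(X)+\textstyle\sum_x\mu_x=2 .
\end{equation}
So each point has type $\frac1{en^2}(1,ena-1)$, with index $n$, $\gcd(a,n)=1$ and $e=\mu_x+1\leq2$.

We write $X\rightsquigarrow X_0$, and call $X$ a \emph{partial smoothing} of $X_0$, if $[X_0]$ lies in the closure of $[X]$ in this stack. The relation is reflexive and transitive. By (K2) with $c=0$, every singular degeneration is K-unstable.

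\begin{lemma}\label{lem:basic}
Let $X$ be a degeneration.
\begin{enumerate}
\item There is a Weil divisor $L$ with $2L\sim-K_X$ that is locally a multiple of $K_X$. All indices are odd.
\item $\Cl(X)$ is torsion free. Thus an effective Weil divisor $D\sim_\bQ-\frac d2K_X$ lies in $|dL|$.
\item For $D\in|dL|$, the $\bQ$-Gorenstein deformations of $(X,D)$ are smooth over those of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The total space of a smoothing is terminal. Let $L$ be the limit of $\cO(1,1)$. A $\bQ$-Cartier Weil divisor on a terminal threefold germ is a multiple of the canonical class \cite[\S5]{Kaw88}. So locally $L\sim jK_X$, and the index divides $2j+1$.

(2) The singularity $\frac1r(1,q)$ is a T-singularity exactly when $r\mid(q+1)^2$, and this property passes to subgroups. A nontrivial torsion class would therefore give a cyclic cover that is a del Pezzo surface with T-singularities and $K^2\geq16$. This contradicts the formula above.

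(3) By (1), $L$ is a line bundle on the index one covering stack. Kawamata--Viehweg vanishing gives $H^i(\cO_X)=H^i(\cO_X(dL))=0$ for $i>0$. Hence $L$ deforms uniquely and its sections lift; compare \cite[\S3]{Hac04}.
\end{proof}

\begin{lemma}\label{lem:index}
If $(X,D)\in\MM_d(c)$ with $c<\frac2d$, then all indices of $X$ are at most $\nu(d)$.
\end{lemma}

\begin{proof}
Suppose a point of type $\frac1{en^2}(1,ena-1)$ has $n>\nu(d)$. Put $k=\frac d2$ for even $d$ and $k=\frac{d+n}2$ for odd $d$. Then $\frac d2\leq k<n$ and $2k\equiv d\pmod n$, so locally $D\sim-kK_X$. On the smooth cover, with coordinates $x_1,x_2$, the equation of $D$ thus has the character of $(x_1x_2)^k$.

Choose $0<h<n$ with $hea\equiv1\pmod n$. The local group contains the element $\frac1{n^2}(h,n-h)$. Hence the monomial valuation $v$ with weights $(h,n-h)$ satisfies $v(D)\equiv kn\pmod{n^2}$, so $v(D)\geq\frac{dn}2$. It follows that $A_{X,cD}(v)\leq nc\lambda$, while $\vol(v)=1/(en^2h(n-h))$. Now (K2) gives $8\leq\frac94$, which is absurd.
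\end{proof}

\section{Toric degenerations and mutations}\label{sec:toric}

Let $X_P$ be a toric degeneration. Then $P=\{x:\langle u,x\rangle\geq-1\}$, where $u$ runs over the primitive ray generators, and $P$ has area $8$. Let $P^*$ be the convex hull of the $u$. At a point of type $\frac1{en^2}(1,ena-1)$, the adjacent generators have $|\det(u,u')|=en^2$, and $u-u'$ is $en$ times a primitive vector. Call $e$ the \emph{multiplicity} of the vertex. By \eqref{eq:noether} the multiplicities $e_i$ sum to $4$, and $P^*$ has area $\sum e_in_i^2$.

Let $w/n$ be a vertex, and let $-w/n'$ be the opposite boundary point. The mutation transfers one unit of multiplicity from $w/n$ to $-w/n'$, and preserves the types of the vertices off the line $\bR w$. It is reversible. By \cite{Ilt12} and \cite[Lemma 7]{ACC16}, $X_P$ and $X_{P'}$ are fibers of one $\bQ$-Gorenstein family, so $X_{P'}$ is again a degeneration.

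\begin{prop}\label{prop:toric}
The toric degenerations are the $X_P$ with $P\in\cP$. The set $\cP_\nu$ is finite, and each of its members is joined to the square by mutations within $\cP_\nu$. The invariant members of $|dL|$ on $X_P$ are
\[
D_p=\textstyle\sum_u\bigl(\langle u,p\rangle+\frac d2\bigr)D_u,\qquad p\in\Lambda_d(P),
\]
where $D_u$ is the boundary curve of $u$.
\end{prop}

The main step is the following descent property.

\begin{lemma}\label{lem:descent}
If $\min\{n,n'\}>1$, then some vertex off $\bR w$ has index greater than $\min\{n,n'\}$.
\end{lemma}

\begin{proof}
After mutating along $\bR w$, and possibly replacing $w$ by $-w$, we may assume that $3\leq n\leq n'$ and that $-w/n'$ is not a vertex. Suppose all vertices have index at most $n$. Let $e$ be the multiplicity of $w/n$.

In $P^*$, the edge dual to $w/n$ and the vertex where $\langle\cdot,w\rangle=n'$ span a triangle of area $en(n+n')$. In $P$, the vertex between $u$ and $u'$ has $|\xi|=|\langle u-u',w\rangle|/|\det(u,u')|$. So if one side of $\bR w$ contains a single vertex, whose local group has order $N$, then that half of $P$ has area $(n+n')^2/(nn'N)$.

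If $e=2$, each side has a single vertex of multiplicity one. Their orders satisfy $N_0,N_1\leq n^2$, and the area of $P^*$ gives $N_0+N_1=2nn'$. Hence $n'=n$ and $N_0=N_1=n^2$. Then $P$ has area $8/n^2$, a contradiction.

If $e=1$, one side has a single vertex, of multiplicity one and order $N_0$. The other side has two vertices, counted with multiplicity. Let $N_1,N_2$ be their squared indices and $t_1,t_2$ their values of $|\xi|$. Then $N_1t_1+N_2t_2=n+n'$. The part of $P^*$ outside the triangle has area
\[
T=N_0+N_1+N_2-nn',\qquad 0\leq T\leq N_1+N_2 .
\]
The second half of $P$ consists of three triangles with apex $0$, of areas $t_1/n$, $T/(N_1N_2)$ and $t_2/n'$. With $r=n'/n$, we obtain
\[
8\ \leq\ \frac{(1+r)^2}{rN_0}+\frac{1+r}{\min\{N_1,N_2\}}+\frac1{N_1}+\frac1{N_2}.
\]
Let $j$ of the three $N_i$ exceed $1$; each of these is at least $9$. From $nn'\leq jn^2+3-j$ we get $1\leq r\leq j$. For $j=1,2,3$, the right side is therefore at most $4+2+\frac{10}9$, $\frac92+\frac59$ and $\frac{16}{27}+\frac69$, respectively. All three numbers are less than $8$.
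\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:toric}]
If $w/n$ has maximal index $n>1$, Lemma~\ref{lem:descent} gives $n'<n$. Mutating there lowers $\sum e_in_i$ and does not raise the maximal index. The process ends at a Gorenstein degeneration. This is $\PP$ or $\bP(1,1,2)$, and the polygon of the latter is a mutation of the square. Finiteness holds because the lattice polygon $P^*$ has area at most $4\nu^2$.

Since $-K_X\sim2L$, there is $\kappa\in\bZ^2$ with all $\langle u,\kappa\rangle$ odd, and $L\sim\sum\frac12(\langle u,\kappa\rangle+1)D_u$. At the vertex $w/n$ the divisor $nL$ is Cartier, which says that $\frac12(n\kappa-w)\in\bZ^2$. Thus $w\equiv\kappa\pmod2$. The $u$ generate the lattice because $\Cl(X_P)$ is torsion free. So $D_p$ is integral exactly when $p\in\bZ^2+\frac d2w$, and it is effective exactly when $p\in\frac d2P$.
\end{proof}

\begin{exam}\label{ex:five}
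Besides the square and the polygon of $\bP(1,1,2)$, the set $\cP_5$ has three members:
\[
\begin{array}{c|l|l}
X_P&\text{vertices }(t,y)&b_P\\\hline
\bP(1,2,9)&(\frac23,\frac13),\ (0,1),\ (-6,-5)&(-\frac{16}9,-\frac{11}9)\\
Y&(\frac23,\frac13),\ (0,1),\ (-6,1),\ (0,-\frac15)&(-\frac{16}9,\frac{26}{45})\\
\bP(1,9,50)&(\frac23,\frac13),\ (-6,7),\ (0,-\frac15)&(-\frac{16}9,\frac{107}{45})
\end{array}
\]
The five polygons form a chain of mutations. The mutations leaving this chain create a vertex of index $11$ from $\bP(1,2,9)$, of index $7$ or $29$ from $Y$, and of index $17$ or $59$ from $\bP(1,9,50)$. The set $\cP_3$ consists of the first three polygons of the chain.
\end{exam}

\section{Degenerations with a $\Gm$-action}\label{sec:Gm}

\subsection{Classification}
Let $X$ be a degeneration with an effective $\Gm$-action. We recall the standard description of such surfaces; see \cite[\S5.4]{ADHL15} and \cite[\S3]{IS17}. Write $\bC(X)=\bC(\bP^1)(\chi)$ with $\chi$ of weight one. The invariant divisorial valuations are
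\[
v_{z,a,l}(g\chi^j)=l\ord_zg+aj,\qquad z\in\bP^1,\quad l\geq0,\quad\gcd(a,l)=1 .
\]
A section of $-mK_X$ of weight $mt$ is $\sigma=g\chi^{mt}(\chi\partial_\chi)^m$, where $g$ is a rational section of $-mK_{\bP^1}$. For $v=v_{z,a,l}$,
\begin{equation}\label{eq:section}
\tfrac1mv(\sigma)=A_X(v)+at+l\bigl(\tfrac1m\ord_zg-1\bigr).
\end{equation}
The \emph{fiber} over $z$ consists of the prime divisors $v_{z,a,l}$ on $X$ with $l>0$, and $l$ is the multiplicity of the component. Let $l_z$ be the largest multiplicity, and call the fiber \emph{multiple} if $l_z>1$. Taking the minimum over the components, put
\[
\psi_z(t)=\min\frac{1+at}l,\qquad \ell(t)=2-\sum_z\bigl(1-\psi_z(t)\bigr).
\]
The normalized weights $t$ fill an interval $I$ with $0$ in its interior, and $\ell>0$ on the interior. Asymptotically the weights have density $\ell$. For fixed $t$, the numbers $\frac1m\ord_zg$ are equidistributed in $[1-\psi_z,\,1-\psi_z+\ell]$.

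As $-K_X$ is ample, every component computes $\psi_z$ on a subinterval of $I$ of positive length. The fixed points are as follows, where $N$ is the order of the local group and $n$ is the index.
\begin{itemize}
\item A break of $\psi_z$ between multiplicities $l,l'$ is a \emph{hyperbolic} point. The slope drops by $N/ll'$, the break is at $|t|=|l-l'|/N$, and $n\mid l-l'$.
\item An end of $I$ may be a fixed curve. A component of multiplicity $l$ meets it at a point with $N=l$.
\item Otherwise the end is an \emph{elliptic} point. Since this is a cyclic quotient singularity, all adjacent multiplicities are $1$ except possibly two, $l$ and $l'$. There $\ell$ has slope $\pm N/ll'$, the end is at $|t|=(l+l')/N$, and $n\mid l+l'$.
\end{itemize}
The number of hyperbolic points plus the number of fixed curves is $\rho(X)$.

\begin{prop}\label{prop:two}
There are at most two multiple fibers.
\end{prop}

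\begin{proof}
Suppose not. Since $\ell(0)=2-\sum(1-1/l_z)>0$, there are exactly three, and their $l_z$ form one of the triples $(2,2,r)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$.

Assume there is a fixed curve. An irreducible multiple fiber meets it at a point of order $l_z$, so $l_z\geq9$ unless that point is $A_1$. By \eqref{eq:noether}, at most one of the three fibers is reducible or contains an $A_1$-point. Hence two of the $l_z$ are at least $9$, which is impossible.

So both ends are elliptic, and at each end one of the three fibers has a reduced component. This requires two hyperbolic points. By \eqref{eq:noether} there are no others, and all local groups have odd square order. The multiplicities along the three fibers are
\[
\text{(I)}\ \ (1,p,1),\ (q),\ (r)\qquad\text{or}\qquad\text{(II)}\ \ (1,p),\ (q,1),\ (r).
\]
Let $N_\pm$ be the orders at the ends and $N_1,N_2$ those at the hyperbolic points. All four are $1$ modulo $8$. The multiplicities $l,l'$ at an end are not both even, since their gcd divides $N_\pm$. Computing the total change of slope of $\ell$ gives
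\[
\text{(I)}\ \ p(N_-+N_+)=qr(N_1+N_2),\qquad\text{(II)}\ \ pN_-+qN_+=r(qN_1+pN_2).
\]
In case (I) we may take $r$ odd. Then $p$ and $q$ have the same $2$-adic valuation, which forces $p=q=2$. In case (II) we have $8\mid(p+q)(r-1)$. If $r$ is odd, this again forces $p=q=2$. If $r$ is even, then $p,q$ are odd, so $r=2$ and $\{p,q\}=\{3,5\}$. The hyperbolic indices then divide $2$ and $4$, so $N_1=N_2=1$. But $3N+5N'=16$ has no solution in odd squares.

Thus $p=q=2$ and $r\geq3$ is odd. It follows that $N_1=N_2=1$ and $N_-+N_+=2r$. The breaks are at $t=\pm1$ and the ends are at $\pm(r+2)/N_\pm$. Hence $N_\pm<r+2$, and so $N_\pm=r$. The index at an end now divides both $r$ and $r+2$. This gives $r=1$, a contradiction.
\end{proof}

Choose the coordinate $z$ so that all multiple fibers lie over $0$ and $\infty$. After multiplying $\chi$ by a function of $z$, we have $\psi_z=1+k_z\min\{0,t\}$ with $k_z\in\bZ_{\geq0}$ for $z\neq0,\infty$. Put $k=\sum k_z$, and for $0\leq j\leq k$ define
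\[
P_j=\bigl\{(t,y):t\in I,\ -\psi_0(t)-(k-j)\min\{0,t\}\leq y\leq\psi_\infty(t)+j\min\{0,t\}\bigr\}.
\]
These are anticanonical polygons, and they agree on $t\geq0$. The polygon $P_{j-1}$ is the mutation of $P_j$ with $w=(0,1)$ and $\xi=t$, up to the sign convention for $\xi$. If $k=0$, then $X=X_{P_0}$. Conversely, for any mutation $P\to P'$, the general fiber of Ilten's family \cite{Ilt12} is a surface of this form with $k=k_1=1$, $P_1=P$ and $P_0=P'$.

\begin{lemma}\label{lem:normal}
We have $X\rightsquigarrow X_{P_0}$ and $X\rightsquigarrow X_{P_k}$, so all $P_j$ lie in $\cP$. If all indices of $X$ are at most $\nu$, then $P_0$ or $P_k$ lies in $\cP_\nu$.
\end{lemma}

\begin{proof}
Rescale $z$ so that the points $z\neq0,\infty$ with $k_z>0$ all tend to $0$, or all tend to $\infty$. In each graded piece of the anticanonical ring, the moving part of the divisor on $\bP^1$ is integral, so the limit commutes with rounding down. We obtain special test configurations with central fibers $X_{P_0}$ and $X_{P_k}$; see \cite[\S4]{IS17}.

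For the last claim, assume $k\geq1$ and, by symmetry, $l_\infty\leq l_0$. Every vertex of $P_k$ other than $(0,1/l_\infty)$ has the type of a fixed point of $X$. Lemma~\ref{lem:descent} then gives $l_\infty\leq\nu$.
\end{proof}

\subsection{K-stability}
Let $\bE$ denote the average over $I$ with density $\ell$, and put $\bar t=\bE[t]$. By \eqref{eq:section}, an invariant $\bQ$-divisor $D\sim_\bQ-\frac d2K_X$ amounts to rational numbers $\tau$ and $g_z$, with $\sum g_z=d$, such that
\begin{equation}\label{eq:D}
v_{z,a,l}(D)=\tfrac d2A_X(v_{z,a,l})+a\tau+l\bigl(g_z-\tfrac d2\bigr).
\end{equation}
Define
\[
\gamma_z=g_z+\lambda\,\bE[1-\psi_z],\qquad
\Gamma=\tfrac12\sum_z\gamma_z=\tfrac1c-\tfrac\lambda2\bE[\ell].
\]

\begin{prop}\label{prop:criterion}
For an invariant $D\in|dL|$, the pair $(X,cD)$ is K-semistable if and only if
\[
\tau+\lambda\bar t=0\qquad\text{and}\qquad\gamma_z\leq\Gamma\ \text{ for all }z .
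\]
The first condition alone implies
\begin{equation}\label{eq:lower}
\gamma_z\geq\tfrac1c\bigl(1-\tfrac1{l_z}\bigr)\geq0 .
\end{equation}
\end{prop}

\begin{proof}
Averaging \eqref{eq:section} gives $S_X(v)=A_X(v)+a\bar t+l\,\bE[\ell/2-\psi_z]$. Together with \eqref{eq:D}, this yields
\[
\tfrac1c\beta_c(v_{z,a,l})=-a(\tau+\lambda\bar t)+l(\Gamma-\gamma_z).
\]
If all these numbers are nonnegative, the pair is klt, as one checks on an equivariant log resolution. So the criterion follows from (K1).

For a component $(a,l)$ of the fiber over $z$, effectivity of $D$ gives $g_z\geq\frac d2(1-\frac1l)-\frac{a\tau}l$. Also $\bE[1-\psi_z]\geq1-\frac1l-\frac{a\bar t}l$. These two inequalities give \eqref{eq:lower}.
\end{proof}

To read the criterion on the polygons, put
\[
p=(\tau,\,g_0-\tfrac d2),\qquad q=(\tau,\,\tfrac d2-g_\infty),\qquad\alpha=\lambda\,\bE[\max\{0,-t\}].
\]
The first condition says that all $x_{P_j}$ lie on the line $t=\tau$. We have $x_{P_j}=x_{P_0}+(0,j\alpha)$. The barycenters of $P_k$ and $P_0$ have heights $\bE[\ell/2-\psi_0]$ and $\bE[\psi_\infty-\ell/2]$. Therefore
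\begin{equation}\label{eq:polygon}
\begin{gathered}
\Gamma-\gamma_0=y(x_{P_k})-y(p),\qquad\Gamma-\gamma_\infty=y(q)-y(x_{P_0}),\\
\gamma_z=g_z+k_z\alpha\quad(z\neq0,\infty).
\end{gathered}
\end{equation}

\section{K-moduli wall crossings in every degree}\label{sec:walls}

\subsection{The walls}

\begin{lemma}\label{lem:center}
If $(X,cD)$ is K-polystable and $(X,c'D)$ is K-unstable for $c'=c+\epsilon$ or $c'=c-\epsilon$, then $(X,D)$ has a $\Gm$-action with $\bar t\neq0$. Moreover, $c$ is a wall if and only if some pair in $\MM_d(c)$ has such an action.
\end{lemma}

\begin{proof}
The morphisms $\phi_c^\pm$ are surjective. So some pair in $\MM_d(c')$ has a special test configuration with central fiber $(X,D)$ and zero Futaki invariant at $c$. At any coefficient, this Futaki invariant is a nonzero multiple of $\tau+\lambda\bar t$ for the induced action. If $\bar t=0$, it vanishes at $c'$ too, and (K3) makes $(X,c'D)$ K-semistable. This proves the first claim.

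At a wall, one of the closed substacks $\MM_d(c)\setminus\MM_d(c\pm\epsilon)$ is nonempty, so it contains a K-polystable pair. Conversely, if $\bar t\neq0$, then $\tau+\lambda\bar t$ vanishes for only one $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
In the first three steps, $P$ ranges over all of $\cP$.

\smallskip\noindent\emph{Step 1: every wall satisfies \textup{(T)} or \textup{(N)}.}
Take a pair as in Lemma~\ref{lem:center}, with the action oriented so that $\bar t<0$. Then $\tau>0$. Choose $0,\infty$ to carry all multiple fibers and, subject to this, as many reducible fibers as possible. If $k\geq1$, the fibers over $0$ and $\infty$ are each multiple or reducible. The top vertex of $P_j$ and the bottom vertex of $P_{j-1}$ then have index greater than $1$ or multiplicity $2$. So each mutation $P_j\to P_{j-1}$ is essential.

For $z\neq0,\infty$, the coefficients of $D$ along the fiber are $g_z$ and $g_z+k_z\tau$. Hence $k\tau\in\bZ$, and $y(q)-y(p)=\sum_{z\neq0,\infty}g_z$ is a nonnegative integer. By \eqref{eq:D}, effectivity of $D$ gives $p,q\in\frac d2P_0$, and integrality of $D$ gives $\langle u,p\rangle+\frac d2\in\bZ$ for every ray $u$ of $P_0$. So $p,q\in\Lambda_d(P_0)$. As $\tau>0$, they lie in every $\Lambda_d(P_j)$.

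By \eqref{eq:polygon}, $y(p)\leq y(x_{P_k})$ and $y(x_{P_0})\leq y(q)$. If $y(p)\leq y(x_{P_0})$, then (T) holds for $P_0$. Otherwise $p\in[x_{P_{j-1}},x_{P_j}]$ for some $j$, which is (N).

\smallskip\noindent\emph{Step 2: \textup{(T)} gives a wall.}
We may take the line to be rational, and choose lattice coordinates in which it is $t=\tau>0$. Replace $p,q$ by the lowest and highest points of $\Lambda_d(P)$ on it, and put $r=y(q)-y(p)$. On $X_P$, let $D$ be the zero divisor of a general section of weight $\tau$. Then $g_z=1$ at $r$ points of $\bC^*$, and $g_z=0$ at the others. By \eqref{eq:polygon}, $\gamma_0,\gamma_\infty\leq\Gamma$. It remains to prove that $\Gamma\geq1$ when $r\geq1$. For $r\geq2$ this follows from \eqref{eq:lower}.

Let $r=1$, so that we need $\gamma_0+\gamma_\infty\geq1$. At a vertex of index $n$, the second coordinates of the two rays are both $n$, both $-n$, or differ by a nonzero multiple of $n$. So $\max\{l_0,l_\infty\}\geq n/2$. As $\frac1c>\frac d2$, inequality \eqref{eq:lower} suffices if $P$ has an index $n\geq5$, or if it has an index $3$ and $d\geq4$.

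Since $b_P\neq0$, Example~\ref{ex:five} leaves only $\bP(1,1,2)$, and $\bP(1,2,9)$ with $d=3$. For a general orbit closure $F$ on these surfaces,
\[
\Gamma=\tfrac d2+\lambda\bigl(1-S_X(F)\bigr),\qquad S_X(F)=\frac{\deg(-K_X)}{3\deg F}.
\]
In coordinates $[u:v:s]$, we have $S_X(F)>1$ only if $F$ moves in the pencil $\langle u,v\rangle$, respectively $\langle u^2,v\rangle$. The weight spaces are then spanned by the monomials with a fixed power of $s$. So $r$ is even, respectively $r\in\{0,4,9\}$, and the case $r=1$ does not arise. Thus $(X_P,cD)$ is K-semistable, and $c$ is a wall by Lemma~\ref{lem:center}.

\smallskip\noindent\emph{Step 3: \textup{(N)} gives a wall.}
Take coordinates with $w=(0,1)$ and $\xi=t$. Let $X$ be the surface with $k=k_1=1$, $P_1=P$ and $P_0=P'$. The first coordinate $\tau=-\lambda\bar t$ of $p$ is a positive integer. Define $D$ by $g_0=\frac d2+y(p)$, $g_\infty=\frac d2-y(p)$, and $g_z=0$ otherwise. Its coefficients over $z=1$ are $0$ and $\tau$. Its other nonzero coefficients are coefficients of $D_p$ on $X_P$ or $X_{P'}$. So $D\in|dL|$.

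By \eqref{eq:polygon}, $\gamma_0,\gamma_\infty\leq\Gamma$. The only other nonzero weight is $\gamma_1=\alpha$, so we need $\alpha\leq\gamma_0+\gamma_\infty$. If $l_0,l_\infty>1$, then \eqref{eq:lower} gives $\gamma_0+\gamma_\infty\geq\frac1c>\Gamma$, as required. Suppose instead that, say, $l_\infty=1$. As the mutation is essential, the top vertex of $P$ has multiplicity $2$. So $\psi_\infty=1+at+\min\{0,t\}$ for an integer $a$, and
\[
\gamma_\infty=g_\infty+a\tau+\alpha=v_{\infty,a,1}(D)+\alpha\geq\alpha .
\]
Thus $(X,cD)$ is K-semistable, and $c$ is a wall.

\smallskip\noindent\emph{Step 4: the index.}
The surfaces in Steps 2 and 3 occur in $\MM_d(c)$. By Lemmas~\ref{lem:index} and~\ref{lem:normal}, condition (T) forces $P\in\cP_{\nu(d)}$, and (N) forces $P$ or $P'$ to lie in $\cP_{\nu(d)}$. Since (N) is symmetric in $P$ and $P'$, the proof is complete.
\end{proof}

\subsection{The surfaces}
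We use the following consequence of Bertini's theorem on a log resolution of $|dL|$, valid because $\frac2d<1$. Suppose each divisor $E$ over $X$ satisfies $\frac2d\ord_ED<A_X(E)$ for some $D\in|dL|$. Then $(X,\frac2dD)$ is klt for general $D$.

\begin{lemma}\label{lem:klt}
Let $X$ be a degeneration whose indices are at most $\nu$, where $\nu\geq2$. Then $(X,\frac1\nu D)$ is klt for general $D\in|-\nu K_X|$.
\end{lemma}

\begin{proof}
This is clear for the two quadrics, so assume $X$ is not Gorenstein. Being K-unstable, $X$ specially degenerates to a surface with a $\Gm$-action. Hence $X\rightsquigarrow X_P$ for some $P$, by Lemma~\ref{lem:normal}. Deforming the toric boundary gives $B\in|-K_X|$ with $(X,B)$ lc.

Since $K_X+B$ is Cartier, every non-Gorenstein point is an lc center. So is every intersection point of two components of $B$. As $B$ is connected, every lc center contains a zero-dimensional one.

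Let $x$ be a zero-dimensional lc center, of index $n$. Choose an effective $H\sim_\bQ-K_X$ through $x$ with no component in common with $B$. For $0<\delta\ll\delta'\ll1$, the boundary $\Delta=(1-\delta)B+\delta'H$ has finite non-klt locus containing $x$, and $-nK_X-(K_X+\Delta)$ is ample. Nadel vanishing for the $\bQ$-Cartier Weil divisor $-nK_X$, which is Cartier at $x$, gives $G_x\in|-nK_X|$ missing $x$.

Now apply the criterion above with $d=2\nu$. If $E$ is not an lc place of $(X,B)$, use $D=\nu B$. Otherwise use $D=G_x+(\nu-n)B$, with $x$ in the center of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)}]
The implication (a)$\Rightarrow$(b) is Lemma~\ref{lem:index}.

For (b)$\Rightarrow$(c), assume $X$ is singular and put $\nu=\nu(d)$. We work in the auxiliary degree $2\nu$, which has the same index bound. Take $D$ as in Lemma~\ref{lem:klt} and $c_0$ as in Lemma~\ref{lem:interval}. Since $X$ is K-unstable, $c_0$ is positive, so it is a wall. The K-polystable degeneration $(X_0,c_0D_0)$ is K-unstable at $c_0-\epsilon$, by openness. By Lemma~\ref{lem:center} it has a $\Gm$-action, and by Lemma~\ref{lem:index} its indices are at most $\nu$. Lemma~\ref{lem:normal} now gives $X\rightsquigarrow X_0\rightsquigarrow X_P$ with $P\in\cP_\nu$.

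For (c)$\Rightarrow$(a), let $w/n$ be a vertex of $P$. Put $p=w$ for even $d$ and $p=w/2$ for odd $d$. Then $p\in\Lambda_d(P)$, because $n\leq\nu(d)$. The coefficients of $D_p$ along the two boundary curves at this vertex are less than $\frac d2$. So $(X_P,\frac2dD_p)$ is klt on the affine chart of the vertex. These charts cover $X_P$, so a general member of $|dL|$ gives a klt pair. By Lemma~\ref{lem:basic}(3), $(X,\frac2dD)$ is then klt for general $D\in|dL|$ on $X$. Lemma~\ref{lem:interval} finishes the proof.
\end{proof}

\subsection{Geometry of the wall crossings}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(3)}]
The map from $\MM_d(c')$ to the stack of degenerations is smooth with irreducible fibers. So a prime divisor $\mathcal E\subset\MM_d(c')$ either meets the locus of smooth surfaces, or is the preimage of a component of the divisor of singular surfaces. In both cases its general pair has $(X,\frac2dD)$ klt. In the first case this holds because $D$ is at worst nodal, and in the second by the preceding proof. By Lemma~\ref{lem:interval}, this pair is K-stable at all coefficients greater than $c'$. Hence $\mathcal E$ defines a prime divisor in all later moduli spaces, and the later wall crossings are isomorphisms at its generic point.

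Every prime divisor of the normal space $\oM_d(c')$ is dominated by such an $\mathcal E$. Taking $c'=c-\epsilon$ shows that $\phi_c^-$ contracts no divisor. It also shows that the divisors not contracted by $\phi_c^+$ are exactly those coming from $\MM_d(c-\epsilon)$. So the divisors contracted by $\phi_c^+$ correspond to the $\mathcal E\subset\MM_d(c)$ that miss $\MM_d(c-\epsilon)$. These are of the second kind, since a nodal curve on $\PP$ is K-stable for every coefficient.
\end{proof}

\section{The walls in degrees three, four and five}\label{sec:low}

\subsection{Wall crossings involving $\bP(1,1,2)$}
After a translation, $\Lambda_d(P)=\{(h,y)\in\bZ^2:|y|\leq h\leq d\}$ and $x_P=(\frac d2-\frac\lambda3,0)$. So (T) gives $c=1/(2d-3h)$, where $h<\frac d2$ and
\[
h=0\qquad\text{or}\qquad h=\frac{y_1h_2+y_2h_1}{y_1+y_2}\quad\text{with integers }1\leq y_i\leq h_i\leq d .
\]
For $d=3$ we get $h=0,1,\frac43$, that is, $c=\frac16,\frac13,\frac12$. For $d=4$ the values $\frac32,\frac85,\frac53,\frac74$ are added. This gives $c=\frac18,\frac15,\frac14,\frac27,\frac5{16},\frac13,\frac4{11}$, and there are no other walls because $\nu(4)=2$. For $d=5$ the further values are $\frac95,2,\frac94,\frac73,\frac{12}5$.

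\subsection{Wall crossings involving the other surfaces}
We use the coordinates of Example~\ref{ex:five}. The first coordinate of $x_P$ is positive, so a segment in (T) has an endpoint with $t>0$. The only such points of $\Lambda_d(P)$ are $p_1=(1,\frac12)$ for $d=3$, and $p_1$ and $p_2=(1,\frac32)$ for $d=5$.

On $\bP(1,2,9)$, consider a segment of slope $\sigma$ from $p_1$ to a point with $t=-m\leq0$. It crosses the ray $\{x_P\}$ exactly when $\sigma<\frac12$, and then
\[
\lambda=\frac{9(1-2\sigma)}{2(11-16\sigma)}.
\]
These slopes are the numbers $\frac i{m+1}<\frac12$ with $i\in\bZ$ and $i\geq m-\frac{d-1}2$. For $d=3$ they are $-1,0,\frac13$, giving $c=\frac12,\frac{11}{21},\frac{17}{30}$.

The only essential mutation of a polygon in $\cP_3$ is $\bP(1,2,9)\to Y$. For $d=3,5$, condition (N) forces $t(p)=1$, so $\lambda=\frac9{16}$. The condition does hold, since $p_1$ lies between $(1,\frac{11}{16})$ and $(1,-\frac{13}{40})$. For $d=3$ this is $c=\frac{16}{33}$. We have recovered the six walls of \cite{ADLLZ}.

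\begin{proof}[Proof of Corollary~\ref{cor:five}]
On $\bP(1,2,9)$, the slopes from $p_1$ are $-2,-1,-\frac12,0,\frac14,\frac13,\frac25$. They give
\[
\lambda=\tfrac{45}{86},\ \tfrac12,\ \tfrac9{19},\ \tfrac9{22},\ \tfrac9{28},\ \tfrac9{34},\ \tfrac9{46}.
\]
A segment from $p_2$ crosses the ray only if it ends at $p_1$ or at $p_0=(0,-\frac12)$. These give $\lambda=\frac9{16}$ and $\frac3{14}$.

For $Y$ and $\bP(1,9,50)$ the ray has $y<0$, and $p_0$ is the only point of $\Lambda_5(P)$ with $y<0$. The segments $[p_0,p_1]$ and $[p_0,p_2]$ give $\lambda=\frac{45}{212},\frac{15}{124}$ for $Y$, and $\lambda=\frac{45}{374},\frac{15}{178}$ for $\bP(1,9,50)$.

Up to reversal, the remaining essential mutations are those of these two polygons at $(\frac23,\frac13)$. Here $\xi=t-2y$, and $\xi(b_P)$ is $-\frac{44}{15}$, respectively $-\frac{98}{15}$. The only point of $\Lambda_5(P)$ with $\xi>0$ is $p_0$, where $\xi=1$. So $\lambda=\frac{15}{44}$, respectively $\frac{15}{98}$. Condition (N) holds in both cases, because $x_P=p_0+\frac{8\lambda}9w$ and $x_{P'}=x_P-\alpha w$ with $\alpha\geq1$. Substituting in $c=1/(\lambda+\frac52)$ gives Table~\ref{tab:five}, which has $26$ distinct entries.

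If $P$ has a Gorenstein vertex, place the corresponding reduced fiber at $z=1$ in Lemma~\ref{lem:normal}. This shows that $X_P$ is a partial smoothing of the surface obtained by mutating that vertex away. Hence all five toric surfaces are partial smoothings of $\bP(1,9,50)$, and the claim on surfaces follows.

The singular points of $\bP(1,9,50)$ are $\frac19(1,2)$ and $\frac1{50}(1,9)$. So its deformation space has three discriminant components, with general singularities $A_1$, $\frac19(1,2)$ and $\frac1{25}(1,4)$. A non-Gorenstein point of a pair in Step 1 gives a vertex of the same index on every $P_j$. The lists above, with the pairs built in Steps 2 and 3, then show that the three components first occur at $\frac1{10}$, $\frac{16}{49}$ and $\frac{44}{125}$. Now apply Theorem~\ref{thm:main}(3).
\end{proof}

\section{KSBA wall crossings in genus four}\label{sec:ksba}

In this section $d=3$ and $c>\frac23$. We use two results.
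\begin{enumerate}
\item[(S1)] By \cite{DH21}, $\MM_3(\frac23+\epsilon)$ is a smooth proper stack of $\bQ$-Gorenstein families of pairs $(X,D)$ with $3K_X+2D\sim0$ and $D$ locally a multiple of $K_X$. The surface $X$ is normal and rational, or is a union of two such surfaces along a $\bP^1$. Apart from normal crossings, its singularities have type $A_1$, $\frac19(1,2)$ or $(xy=0)\subset\frac13(1,2,1)$.
\item[(S2)] By \cite{ABIP23,MZ23}, there are birational reduction morphisms $\MM_3(c')\to\MM_3(c)$ for $c<c'\leq1$. Also, the relative canonical model of a locally stable family of log general type over a smooth base is a stable family.
\end{enumerate}

\subsection{Singularities and deformations}
The four singularities of Table~\ref{tab:ksba} have the following miniversal deformations $(Z_a,C_a)$, where $a$ lies in an affine space $V$:
\begin{align*}
A_k:\quad&Z_a=\bA^2,\qquad C_a=\bigl(y^2=x^{k+1}+a_2x^{k-1}+\dots+a_{k+1}\bigr),\\
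C_3:\quad&Z_a=\bigl(xz=y^2-x^3-a_1x^2-a_2x-a_3\bigr)\subset\bA^3,\qquad C_a=(z=0).
\end{align*}
For $C_3$ this holds because $1,x,x^2$ is a basis of $\bC[x,y,z]/(f,f_x,f_y,zf_z)$, where $f=xz-y^2+x^3$. The families are homogeneous for the coordinate weights $(2,5)$, $(1,2)$, $(2,3,4)$ and $(2,3)$, in the order of the table. The weight of $a_i$ is $i$ times that of $x$. The log canonical thresholds are the values of $c$ in the table, and these weights compute them. We call points of these four types \emph{bad}.

\begin{defn}
A $\bQ$-Gorenstein smoothable pair $(X,D)$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item The components of $X$ are normal and meet along disjoint smooth rational curves, locally as $(xy=0)\subset\frac1r(1,-1,b)$. The other singularities of $X$ are $A_1$ or $\frac19(1,2)$. The divisor $D$ is Cartier and lies in the Gorenstein locus, and $(X,D)$ is slc except at bad points.
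\item Each rational component of the normalization of $D$ has at least two points over the singular locus of $D$.
\item For each component $X_i$, with double curve $\Delta_i$ and $D_i=D|_{X_i}$,
\[
\Hom\bigl(T_{X_i}(-\log(\Delta_i+D_i)),\ \cO(K_{X_i}+\Delta_i)\bigr)=0 .
\]
\end{enumerate}
\end{defn}

The sheaf in (3) is reflexive of rank two, with determinant $-(K_{X_i}+\Delta_i+D_i)$. A stable pair has no nonzero logarithmic vector fields. So (3) holds whenever $(X_i,\Delta_i+cD_i)$ is stable for some $c$ and
\begin{equation}\label{eq:eff}
\bigl|-2(K_{X_i}+\Delta_i)-D_i\bigr|\neq\emptyset .
\end{equation}

\begin{lemma}\label{lem:start}
Every pair in $\MM_3(\frac23+\epsilon)$ is admissible.
\end{lemma}

\begin{proof}
(1) By (S1), $D$ is Cartier. It misses a $\frac19(1,2)$-point, since there is a divisor of log discrepancy $\frac13$ over such a point. By adjunction it misses the non-normal points of index $3$ and meets the double curve transversally. At a smooth point of $X$, the threshold exceeds $\frac23$, so $D$ is at worst $A_4$. At an $A_1$-point, $D$ has an even equation on the smooth cover. For the same reason this equation is equivalent to a unit, to $u^2+v^2$ or to $u^2+v^4$. The second is lc and the third is $C_3$.

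(2) The curve $D$ is connected of arithmetic genus $4$, and $\omega_D=(K_X+D)|_D$ is ample. Suppose a component $G$ violates (2). If $G=D$, its arithmetic genus is at most $2$. Otherwise $G$ is smooth and meets the rest of $D$ only in one node or tacnode, so $\deg\omega_D|_G\leq0$. Both cases are impossible.

(3) Since $3K_X+2D\sim0$, the class in \eqref{eq:eff} is $K_{X_i}+\Delta_i+D_i$. By duality it has $h^1(\cO_{\Delta_i+D_i})$ independent sections. This number is $4$ if $X$ is irreducible. If $X$ is reducible and the number is $0$, then the connected curve $D_i$ has arithmetic genus $0$ and meets $\Delta_i$ once. This contradicts the ampleness of $\omega_D$.
\end{proof}

\begin{lemma}\label{lem:versal}
The $\bQ$-Gorenstein deformation space of an admissible pair is smooth. It maps smoothly to the product of the spaces $V$ of its bad points.
\end{lemma}

\begin{proof}
Let $\cT^j$ be the local $\bQ$-Gorenstein deformation sheaves of the pair; see \cite[\S3]{Hac04}, \cite{Has99}. The index one covers are hypersurfaces and $D$ is Cartier, so $\cT^2=0$. The sheaf $\cT^1$ is the sum of a sheaf of finite length and of line bundles on the double curves. The leading term of a smoothing is a nonzero section of each such line bundle. Hence $H^1(\cT^1)=0$.

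The space $H^2(\cT^0)$ is dual to $\Hom(\cT^0,\omega_X)$. Restriction to the components embeds this group in the sum of the groups in (3), so it vanishes. The local-to-global spectral sequence now shows that there are no obstructions, and that the tangent space surjects onto $H^0(\cT^1)$.
\end{proof}

\subsection{Stable replacement}
Consider a bad point with threshold $c_0$. The stacky weighted blowup of its deformation space is
\[
\widetilde V=\bigl[\bigl((V\setminus0)\times\bA^1_t\bigr)/\Gm\bigr]\longrightarrow V,\qquad(a,t)\longmapsto t\cdot a .
\]
Pull the family back to $\widetilde V$. Then take the weighted blowup of $t$ and the surface coordinates, with weight $1$ on $t$. The fiber over $(a,0)$ becomes the union of the weighted blowup of $Z_0$ and a \emph{tail} $T_a$, the weighted projective closure of $Z_a$. They meet along the curve $\Delta$ at infinity. The curve on the tail is the closure $\overline C_a$ of $C_a$.

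\begin{lemma}\label{lem:replace}
Let $(X,D)$ be admissible, with $(X,c_0D)$ stable. Let $(X',D')$ be obtained by this replacement at all bad points of threshold $c_0$. Then $(X',D')$ is admissible, its bad points have threshold greater than $c_0$, and $K_{X'}+cD'$ is ample for all $c_0<c<1$.
\end{lemma}

\begin{proof}
The new pair is smoothable by Lemma~\ref{lem:versal}. Both $Z_0$ and $C_0$ are smooth away from the origin, and $\Gm$ acts freely on $C_0\setminus0$. So the singularities along $\Delta$ have the form in (1), and $D'$ crosses $\Delta$ transversally at normal crossing points. The bad points on a tail are those of $(Z_a,C_a)$ with $a\neq0$. They are $A_j$ with $j<k$ in case $A_k$, and $A_2$ in case $C_3$. This proves (1) and the claim on thresholds.

The old components of the normalized curve keep their points over the singular locus. A rational component of $\overline C_a$ meets $\Delta$ and also passes through a singular point of $C_a$. This proves (2).

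Condition (3) passes to the blown-up components, since a homomorphism on the complement of the exceptional curves extends to the old component by reflexivity. On a tail we have $K_{T_a}+\Delta\sim-m\Delta$ and $\overline C_a\sim m'\Delta$, where $m/m'=c_0>\frac12$. So the tail is stable at $c_0+\epsilon$ and satisfies \eqref{eq:eff}.

Let $\pi\colon X'\to X$ contract the tails. Then $K_{X'}+c_0D'=\pi^*(K_X+c_0D)$, and $D'$ is $\pi$-ample. Hence $K_{X'}+(c_0+\epsilon)D'$ is ample. It follows that $K_{X'}+D'$ is positive on curves not contained in $D'$. On $D'$ it restricts to $\omega_{D'}$, which is nef by (2). So $K_{X'}+D'$ is nef, and convexity gives the last claim.
\end{proof}

\subsection{Geometry of the wall crossings}

\begin{proof}[Proof of Theorem~\ref{thm:ksba}]
We cross $c_0=\frac7{10},\frac34,\frac56$ in turn. Assume that all pairs just above the previous wall are admissible, that $K_X+cD$ stays ample for larger $c<1$, and that all bad points have threshold at least $c_0$. Assume also that the charts of the stack are the deformation spaces of Lemma~\ref{lem:versal}. Initially this holds by (S1) and Lemma~\ref{lem:start}. All these pairs remain stable up to and including $c_0$, so the stack does not change on that interval.

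Let $U$ be a small \'etale chart around a pair $(X,D)$, and let $V_1,\dots,V_m$ belong to its bad points of threshold $c_0$. By Lemma~\ref{lem:versal}, the map $U\to\prod V_i$ is smooth. Put
\[
\widetilde U=U\times_{\prod V_i}\textstyle\prod\widetilde V_i .
\]
The replacement gives a $\bQ$-Gorenstein family over $\widetilde U$ with a Cartier divisor. By Lemma~\ref{lem:replace}, its fibers are admissible and stable at $c_0+\epsilon$. Since $\widetilde U\to U$ is proper, every stable limit of smooth pairs at $c_0+\epsilon$ is obtained from such a family, after a finite base change.

Consider the closure of the smooth pairs in the stack of $\bQ$-Gorenstein families with a Cartier divisor that are stable at $c_0+\epsilon$. It is smooth by Lemma~\ref{lem:versal}. Its map to the KSBA stack is representable, injective on points, and birational onto the main component. It is proper by the previous paragraph. So this closure is $\MM_3(c_0+\epsilon)$. This proves smoothness and completes the induction step.

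The fibers of the coarse space of $\widetilde U$ over $U$ are products of weighted projective spaces. The map to $\oM_3(c_0+\epsilon)$ is nonconstant along each factor, because both smooth and singular curves $C_a$ occur. Each factor has Picard rank one, so the map is finite on the product. Hence the coarse space of $\widetilde U$ is the normalized graph of $U\dashrightarrow\oM_3(c_0+\epsilon)$. The reduction morphism of (S2) is therefore the asserted weighted blowup.

All four centers are nonempty. The curve $s^2=v^{k+1}g(u^2,v)$ on $\bP(1,2,9)$, with $g$ a general form of degree $8-k$, has a single $A_k$-point. A general curve $u^2s^2+v^4s+g_6(u,v)=0$ on $\bP(1,1,2)$ has a single $C_3$-point. These pairs are smoothable by Lemma~\ref{lem:basic}, and they are stable up to their thresholds. So the three values are walls. The other seven in the list are the walls of \S\ref{sec:low} and the Calabi--Yau value $\frac23$.

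For $\frac56<c<1$ there are no bad points, so the universal family is locally stable with coefficient $1$. By (S2), its relative canonical model defines a morphism $\MM_3(c)\to\MM_3(1)$, which is inverse to the reduction morphism. Finally, the curves $D$ in this chamber are nodal, so stabilization gives a birational morphism $\oM_3(1)\to\overline M_4$. The morphism to the Baily--Borel compactification is the reduction to $\frac23+\epsilon$, followed by the Calabi--Yau wall-crossing morphism of \cite[\S\S2.4 and 7.2]{ADLLZ} and \cite[Theorem 6.16]{ADLW25}.
\end{proof}

\end{document}
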